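\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{C_r^\ast}
\newcommand{\sr}{\mathbf{sr}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Triangular sets and invertible elements in reduced $C^\ast$-algebras of acylindrically hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gerasimova and Osin proved that $\C(G)$ has stable rank one whenever $G$ is a finite direct product of acylindrically hyperbolic groups without non-trivial finite normal subgroups. We give a short elementary proof. After multiplication by a suitable group element, any $a\in\mathbb CG$ becomes a block triangular operator on $\ell^2(G)$ whose diagonal blocks have norm at most $\|a\|_2$.
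\end{abstract}

\section{Introduction}

A unital $C^\ast$-algebra $A$ has \emph{stable rank one}, written $\sr(A)=1$, if its group of invertible elements $GL(A)$ is norm dense. The notion is due to Rieffel \cite{Rie}, who asked whether it holds for the reduced $C^\ast$-algebras of free groups. Dykema, Haagerup, and R\o rdam \cite{DHR} showed that it does, and Dykema and de la Harpe \cite{DH} extended their method to non-elementary torsion free hyperbolic groups.

Let a group $G$ act by isometries on a metric space $(X,\dd)$. The action is called \emph{acylindrical} if to each $\e>0$ there correspond constants $R$ and $M$ such that
\[
\dd(x,y)\ge R\quad\Longrightarrow\quad
|\{g\in G\mid \dd(x,gx)\le\e,\ \dd(y,gy)\le\e\}|\le M.
\]
One calls $G$ \emph{acylindrically hyperbolic} if it acts acylindrically on some geodesic Gromov hyperbolic space with infinite limit set; see \cite{Osi} for examples. The purpose of this note is to give a simple proof of the following theorem.

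\begin{thm}[Gerasimova--Osin \cite{GO}]\label{main}
Let $G=G_1\times\cdots\times G_k$, where each $G_i$ is acylindrically hyperbolic and has no non-trivial finite normal subgroups. Then $\sr(\C(G))=1$.
\end{thm}

We know of two earlier routes to this result. The original one uses hyperbolically embedded subgroups to construct a generalized combing, derives from it an inequality of rapid decay type on a free subsemigroup, and then applies a criterion from \cite{DH}. Raum \cite{Rau} built on it to treat twisted algebras and, for $k=1$, to allow finite normal subgroups.

The second route goes through Robert's notion of selflessness \cite{Rob}, which was first verified for acylindrically hyperbolic groups under a rapid decay assumption \cite{AGKP}. Ozawa \cite{Oza} proved that the algebras $\C(G_i)$ are selfless, in a strong form that passes to tensor products; see also \cite{FKOP,Yan}. This involves embedding a reduced free product in an ultrapower, after which stable rank one is inherited from the corresponding theorem for free products \cite[Theorem 3.1]{Rob}. Selflessness also yields strict comparison, which our argument does not address.

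As in \cite{DHR}, we aim to find, for a given $a\in\mathbb CG$, an element $t\in G$ such that the spectral radius of $ta$ is at most $\|a\|_2$. Our main observation is that this can be done without estimating the powers of $ta$. For $k=1$, ping-pong provides an element $t$ and a partition of $G$ into two sets with respect to which $ta$ is a triangular $2\times2$ operator matrix. Both diagonal entries have norm at most $\|a\|_2$ by the Cauchy--Schwarz inequality. For a product of $k$ groups, the product partition gives a triangular $2^k\times 2^k$ matrix with the same bound.

Cutting $\ell^2(G)$ along ping-pong sets is an old idea, going back to Powers \cite{Pow}, de la Harpe \cite{Har}, and Haagerup--Pisier \cite{HP}; it is also the basis of Ozawa's work. The estimate for the diagonal entries is in the spirit of Haagerup's inequality \cite{Haa}. The last step of our proof is a streamlined form of an argument of R\o rdam \cite{Ror}, and we include it in full. Apart from textbook material, we quote only two general facts about isometries of hyperbolic spaces.

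Section 2 contains the spectral radius estimate, and Section 3 states the two quoted facts. The partitions are constructed in Section 4, and the proof is completed in Section 5.

The algebras in the following question have stable rank one by \cite{Oza}. A positive answer would give an elementary proof for them as well.

\begin{prob}
Let $G$ be a Zariski dense subgroup of $PSL_n(\mathbb R)$, $n\ge 3$. Does every finite subset of $G$ have a left translate that is triangular in the sense of Definition \ref{tri}?
\end{prob}

\section{Bounding the spectral radius via triangular partitions}

We let $\mathbb CG$ act on $\ell^2(G)$ by left convolution, so that $\C(G)$ is its closure in the operator norm $\|\cdot\|$. The formula $\tau(a)=\langle a\delta_1,\delta_1\rangle$ defines a faithful tracial state on $\C(G)$, and we put $\|a\|_2=\tau(a^\ast a)^{1/2}$. Thus $\|a\|_2\le\|a\|$, and $\|a\|_2^2=\sum_g|\alpha_g|^2$ for $a=\sum_g\alpha_gg\in\mathbb CG$. The spectral radius $r(a)=\lim_n\|a^n\|^{1/n}$ is the same whether computed in $\C(G)$ or in $B(\ell^2(G))$.

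\begin{defn}\label{tri}
A finite subset $S$ of a group $G$ is \emph{triangular} if there is a partition $G=E_1\sqcup\cdots\sqcup E_m$ such that, for every $i$,
\begin{enumerate}
\item[(a)] $sE_i\subseteq E_i\cup E_{i+1}\cup\cdots\cup E_m$ for all $s\in S$;
\item[(b)] the subsets $s^{-1}E_i\times sE_i$ of $G\times G$, where $s\in S$, are pairwise disjoint.
\end{enumerate}
\end{defn}

Condition (b) holds for $E_i$ if the sets $sE_i$ are pairwise disjoint, and also if the sets $s^{-1}E_i$ are. We use the weaker form above because it survives direct products.

\begin{ex}
Let $G$ be free with basis $S=\{x,y\}$. Let $E_2$ consist of the reduced words beginning with $x$ or $y$, and let $E_1=G\setminus E_2$. For $s\in S$, all words in $sE_2$ begin with $s$ and all words in $s^{-1}E_1$ begin with $s^{-1}$. Hence $S$ is triangular. The next proposition gives $r(x+y)\le\sqrt2$, although $\|x+y\|=2$.
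\end{ex}

\begin{prop}\label{radius}
If $a\in\mathbb CG$ is supported on a triangular set, then $r(a)\le\|a\|_2$.
\end{prop}

\begin{proof}
Write $a=\sum_{s\in S}\alpha_ss$ with $S$ triangular. Let $E_1,\ldots,E_m$ be as in Definition \ref{tri}, and let $P_i$ be the orthogonal projection onto $\ell^2(E_i)$. By (a), we have $P_jaP_i=0$ for $j<i$. In other words, $a$ is block triangular with respect to the decomposition $\ell^2(G)=\bigoplus_i\ell^2(E_i)$.

To bound the diagonal blocks, take unit vectors $\xi,\eta\in\ell^2(E_i)$. A term of the sum $\langle s\xi,\eta\rangle=\sum_x\xi(x)\overline{\eta(sx)}$ can be non-zero only if $x\in s^{-1}E_i$ and $sx\in sE_i$. The Cauchy--Schwarz inequality and (b) therefore give
\[
\sum_{s\in S}|\langle s\xi,\eta\rangle|^2
\le\sum_{s\in S}\ \sum_{(x,y)\in s^{-1}E_i\times sE_i}|\xi(x)|^2|\eta(y)|^2
\le\sum_{(x,y)\in G\times G}|\xi(x)|^2|\eta(y)|^2=1.
\]
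Applying Cauchy--Schwarz again, we get $|\langle a\xi,\eta\rangle|\le\|a\|_2$. Hence $\|P_iaP_i\|\le\|a\|_2$.

If $z\in\mathbb C$ and $|z|>\|a\|_2$, then $a-z$ is a finite block triangular matrix with invertible diagonal blocks, and so it is invertible.
\end{proof}

\section{Preliminaries on actions on hyperbolic spaces}

Let $G$ act by isometries on a geodesic hyperbolic space $X$, not necessarily proper. The Gromov boundary $\partial X$ is a Hausdorff space on which $G$ acts by homeomorphisms. An element $g\in G$ is \emph{loxodromic} if $\dd(o,g^no)$ grows linearly in $n$ for some (equivalently, every) $o\in X$. In this case the sequences $g^no$ and $g^{-n}o$ converge to distinct points $g^+,g^-\in\partial X$, both fixed by $g$. Two loxodromic elements $g,h$ are \emph{independent} if $\{g^+,g^-\}\cap\{h^+,h^-\}=\emptyset$.

The first fact we need is the usual north--south dynamics.

\begin{lem}[{\cite[Theorem 6.1.10]{DSU}}]\label{NS}
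Let $g$ be loxodromic, and let $U$ and $V$ be neighborhoods in $\partial X$ of $g^+$ and $g^-$, respectively. Then $g^n(\partial X\setminus V)\subseteq U$ for all sufficiently large $n$.
\end{lem}

In particular, $g^+$ and $g^-$ are the only points of $\partial X$ with finite $\langle g\rangle$-orbit. The second fact is the classification of acylindrical actions.

\begin{thm}[{\cite[Theorem 1.1]{Osi}}]\label{class}
A group acting acylindrically on a hyperbolic space either has bounded orbits, or is virtually cyclic and contains a loxodromic element, or contains infinitely many pairwise independent loxodromic elements.
\end{thm}

In the first two cases the limit set has at most two points. Thus the action in the definition of an acylindrically hyperbolic group is of the third kind.

\section{Triangular sets in acylindrically hyperbolic groups}

Throughout this section, $G$ is a group without non-trivial finite normal subgroups that acts acylindrically, with infinite limit set, on a hyperbolic space $X$. We will prove the following.

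\begin{prop}\label{translate}
For every finite subset $F\subseteq G$, there is $t\in G$ such that $tF$ is triangular.
\end{prop}

The proof uses topological freeness of the boundary action. This property is known (see \cite{AD,Ryb}), and the version we need has a short direct proof.

\begin{lem}\label{free}
Let $g\in G$ be loxodromic, and give the orbit $Z=Gg^+$ the topology induced from $\partial X$. Then every non-empty open subset $W\subseteq Z$ is infinite and has trivial pointwise stabilizer in $G$.
\end{lem}

\begin{proof}
By Theorem \ref{class}, there is a loxodromic $h\in G$ with $g^+\notin\{h^+,h^-\}$. The $\langle h\rangle$-orbit of $g^+$ is infinite, and hence so is $Z$.

Translating and then shrinking $W$, we may assume that $W$ contains $g^+$ and misses a neighborhood of $g^-$ in $\partial X$. By Lemma \ref{NS}, after replacing $g$ with a positive power we have
\begin{equation}\label{chain}
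W\subseteq g^{-1}W\subseteq g^{-2}W\subseteq\cdots
\qquad\text{and}\qquad
Z\setminus\{g^-\}\subseteq\bigcup_{n\ge0}g^{-n}W.
\end{equation}
The sets in this chain have equal cardinality and infinite union, so $W$ is infinite.

Let $N$ be the pointwise stabilizer of $W$. The pointwise stabilizer of $g^{-n}W$ is $g^{-n}Ng^n$, so $g^{-n}Ng^n\subseteq N$ for all $n\ge0$. As $N$ fixes more than two boundary points, it contains no loxodromic elements. By Theorem \ref{class} applied to $N$, there are $o\in X$ and $\e>0$ such that $\dd(o,fo)\le\e$ for all $f\in N$. It follows that
\[
\dd(g^no,fg^no)=\dd(o,g^{-n}fg^no)\le\e
\]
for all $f\in N$ and $n\ge 0$. Since $\dd(o,g^no)\to\infty$, acylindricity implies that $N$ is finite.

Consequently $g^{-n}Ng^n=N$ for all $n\ge0$. By (\ref{chain}), $N$ fixes every point of $Z\setminus\{g^-\}$, and therefore every point of $Z$. Thus $N$ is the kernel of the action of $G$ on $Z$. Being finite and normal, it is trivial.
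\end{proof}

\begin{proof}[Proof of Proposition \ref{translate}]
Fix a loxodromic $g\in G$, and let $D=(F^{-1}F\cup FF^{-1})\setminus\{1\}$. By Lemma \ref{free}, the points of $Gg^+$ moved by a given element of $D$ form a dense open subset of $Gg^+$. Since $D$ is finite, the points moved by all elements of $D$ also form a dense open subset, which is infinite by the same lemma. Replacing $g$ with $g^{-1}$ gives the same conclusion for $Gg^-$.

We can therefore choose points $p=ug^+$ and $q=vg^-$, where $u,v\in G$, which are moved by all elements of $D$ and satisfy $q\notin Fp$. The maps $f\mapsto fp$ and $f\mapsto f^{-1}q$ are then injective on $F$. As $\partial X$ is Hausdorff, there are neighborhoods $U$ of $p$ and $V$ of $q$ in $\partial X$ such that
\begin{enumerate}
\item[(i)] the sets $fU$, $f\in F$, are pairwise disjoint and do not meet $V$;
\item[(ii)] the sets $f^{-1}V$, $f\in F$, are pairwise disjoint.
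\end{enumerate}
Apply Lemma \ref{NS} to the neighborhoods $u^{-1}U$ and $v^{-1}V$. For large $n$, the element $t=ug^nv^{-1}$ satisfies
\begin{equation}\label{pp}
t(\partial X\setminus V)\subseteq U,
\qquad\text{or equivalently,}\qquad
t^{-1}(\partial X\setminus U)\subseteq V.
\end{equation}

Let $E_2=\{x\in G\mid xp\in U\}$ and $E_1=G\setminus E_2$. For $s=tf\in tF$, conditions (i) and (\ref{pp}) give $sU\subseteq U$. Hence $sE_2\subseteq E_2$, which is condition (a) of Definition \ref{tri}. Further, the orbit map $x\mapsto xp$ sends $sE_2$ into $tfU$, and by (\ref{pp}) it sends $s^{-1}E_1$ into $f^{-1}V$. As $s$ runs over $tF$, the sets $sE_2$ are thus pairwise disjoint by (i), and the sets $s^{-1}E_1$ are pairwise disjoint by (ii). This proves (b).
\end{proof}

\section{Proof of the main theorem}

It remains to pass to direct products and to convert the bound on the spectral radius into density of invertible elements.

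\begin{defn}
We denote by $\mathcal T$ the class of groups in which every finite subset has a triangular left translate.
\end{defn}

\begin{lem}\label{prod}
If $G,G'\in\mathcal T$, then $G\times G'\in\mathcal T$.
\end{lem}

\begin{proof}
Subsets of triangular sets are triangular, and every finite subset of $G\times G'$ lies in a product of two finite sets. So it is enough to check that $S\times S'$ is triangular whenever $S\subseteq G$ and $S'\subseteq G'$ are.

Let $(E_i)$ and $(E'_j)$ be the corresponding partitions, and order the sets $E_i\times E'_j$ lexicographically. An element of $S\times S'$ decreases neither $i$ nor $j$, which gives (a). Up to a permutation of coordinates, the set that condition (b) attaches to $(s,s')$ and $E_i\times E'_j$ is
\[
(s^{-1}E_i\times sE_i)\times(s'^{-1}E'_j\times s'E'_j).
\]
These sets are pairwise disjoint by (b) for $S$ and $S'$.
\end{proof}

In \cite{DHR}, the next implication is drawn from \cite[Theorem 2.6]{Ror}. The proof below adapts R\o rdam's argument so that only continuous functional calculus is needed.

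\begin{lem}\label{dense}
Let $G$ be a group and let $A=\C(G)$. If $\dist(a,GL(A))\le\|a\|_2$ for all $a\in A$, then $\sr(A)=1$.
\end{lem}

\begin{proof}
Fix $a\in A$ and $\e>0$. With $|a|=(a^\ast a)^{1/2}$, put
\[
b=\max(|a|-\e,0),\qquad w=a(b+\e)^{-1}.
\]
Then $w^\ast w=\min(|a|^2/\e^2,1)$, and so
\[
\|w\|\le1,\qquad (1-w^\ast w)b=0,\qquad a=wb+\e w.
\]
If $\|w\|_2=1$, the positive elements $1-w^\ast w$ and $1-ww^\ast$ have trace zero. Then $w$ is unitary and $a=w(b+\e)$ is invertible.

Otherwise $\|w\|_2<1$, and the hypothesis provides $x\in GL(A)$ with $\|w-x\|<1$. The element $c=1-(w-x)^\ast w$ is invertible, and
\[
cb=(1-w^\ast w)b+x^\ast wb=x^\ast wb.
\]
Hence $wb=(x^\ast)^{-1}cb$ is the limit of the invertible elements $(x^\ast)^{-1}c(b+\delta)$ as $\delta\to0^+$. Since $\|a-wb\|\le\e$, we obtain $\dist(a,GL(A))\le\e$ in both cases, and $\e$ was arbitrary.
\end{proof}

\begin{cor}\label{classT}
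If $G\in\mathcal T$, then $\sr(\C(G))=1$.
\end{cor}

\begin{proof}
Let $A=\C(G)$ and $a\in\mathbb CG$. Choose $t\in G$ so that $ta$ has triangular support. By Proposition \ref{radius}, $r(ta)\le\|ta\|_2=\|a\|_2$. Hence $a-zt^{-1}=t^{-1}(ta-z)$ is invertible in $A$ whenever $|z|>\|a\|_2$, and so $\dist(a,GL(A))\le\|a\|_2$. Both sides of this inequality are norm continuous in $a$, so it holds on all of $A$, and Lemma \ref{dense} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Each $G_i$ lies in $\mathcal T$ by Proposition \ref{translate}, and so does $G$ by Lemma \ref{prod}. Corollary \ref{classT} gives $\sr(\C(G))=1$.
\end{proof}

\end{document}
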